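# Zeta functions of Weil divisors on normal varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys attached a motivic zeta function to an effective $\mathbb Q$-Cartier divisor on a $\mathbb Q$-Gorenstein variety, under a condition on its support. We remove both the $\mathbb Q$-Cartier and the $\mathbb Q$-Gorenstein hypothesis. For a Weil divisor on any normal variety, the usual formula converges as the log resolution is refined, and the limit is a motivic integral. We determine exactly which resolutions compute this limit. Such resolutions exist on varieties of klt type, and their existence is precisely what is needed for the topological expressions to converge. Rationality, which is known for all normal surfaces, fails in every dimension at least three as soon as either hypothesis is dropped.

## Introduction

**0.1.** We work over a field $k$ of characteristic zero. Write $\mathcal M_L$ for the Grothendieck ring of varieties with $L=[\mathbb A^1]$ inverted, and $\hat{\mathcal M}$ for its dimensional completion.

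Let $X$ be a normal irreducible variety of dimension $d$, let $W\subset X$ be a subvariety, and let $D$ be an effective Weil $\mathbb Q$-divisor. A *resolution* is a proper birational morphism $h:Y\to X$ with $Y$ smooth, which is an isomorphism over $X^\circ=X\setminus(X_{\rm sing}\cup\operatorname{supp}D)$, and for which $Y\setminus h^{-1}X^\circ$ is a strict normal crossings divisor $\sum_{i\in T}E_i$. Its strata are denoted $E_I^\circ$, $I\subset T$. Given multiplicities $N_i$ and $\nu_i$, form
$$\mathcal Z^h_W(s)=L^{-d}\sum_{I\subset T}[E_I^\circ\cap h^{-1}W]\prod_{i\in I}\frac{L-1}{L^{\nu_i+sN_i}-1},\qquad z^h_W(s)=\sum_{I\subset T}\chi(E_I^\circ\cap h^{-1}W)\prod_{i\in I}\frac1{\nu_i+sN_i}.$$
For smooth $X$ these are the motivic and topological zeta functions of Denef and Loeser [DL1, DL2].

**0.2.** Suppose that $K_X$ and $D$ are $\mathbb Q$-Cartier. Take for $N_i$ the multiplicities of $h^*D$ and for $\nu_i$ the log discrepancies. The main theorem of Veys [V2, 6.4] says that $\mathcal Z^h_W$ is independent of $h$ if $X_{\rm sing}\subset\operatorname{supp}D$. For Hodge polynomials and Euler characteristics he needs only that $\operatorname{supp}D$ contains the locus $LCS(X)$ where $X$ is not log terminal [V2, 3.14].

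**0.3.** The question posed in [V2, 0.4] concerns Weil divisors on normal varieties. The closest other results are the following.

(a) On normal surfaces, Mumford's pull-back gives a rational zeta function for Weil divisors [V1].

(b) In [V3] zeta functions are attached to $\mathbb Q$-Cartier divisors on klt pairs. They depend on the boundary.

(c) The $\mathbb Q$-Gorenstein theory is developed further in [LMVV].

(d) The motivic measure of [DL3] exists on every variety, but it does not give the invariant of 0.2.

**0.4.** We define $N_i$, $\nu_i$ and $LCS(X)$ in general by means of the pull-back of de Fernex and Hacon [dFH]. This agrees with the pull-backs used in 0.2 and 0.3(a). However, the multiplicities can be irrational [U], and the pull-back does not commute with further blowing-up. So $\mathcal Z_W^h$ does depend on $h$.

We compare series with real exponents by rounding the exponents down to $\frac1r\mathbb Z$, for every $r$; see 3.1. Resolutions form a directed set under domination. **Throughout we assume $LCS(X)\subset\operatorname{supp}D$.**

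**Theorem A.** *The expressions $\mathcal Z^h_W(s)$ converge along the directed set of resolutions to a motivic integral $\mathcal Z_W(D,s)$. If $X_{\rm sing}\subset\operatorname{supp}D$, no completion of $\mathcal M_L$ is needed: for every $r$, each coefficient of the rounded series is eventually constant.*

Call $h$ *adapted* if $-h^*D$ and $-h^*(-K_X)$ are $h$-nef.

**Theorem B.** *The equality $\mathcal Z^h_W(s)=\mathcal Z_W(D,s)$ holds for all $W$ if and only if $h$ is adapted. All adapted resolutions give the same $z^h_W(s)$. If there is none, then $\liminf_h z^h_X(s)=-\infty$ for all large real $s$.*

In 0.2 and 0.3(a) every resolution is adapted, so those results are special cases. On a variety of klt type every $D$ has an adapted resolution, and the support condition is empty (4.3).

The best one could hope for is that the zeta function is always rational, as it is for surfaces. This is false, even if real exponents are allowed.

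**Theorem C.** *Let $k=\mathbb C$ and $d\ge3$. There are pairs $(X,D)$ of dimension $d$, with $D$ integral and $X_{\rm sing}\subset\operatorname{supp}D$, for which $\mathcal Z_X(D,s)$ is not rational. One can arrange either of the following:*

*(i) $K_X$ is Cartier and $X$ is log canonical;*

*(ii) $D$ is Cartier.*

**0.5.** The multiplicities are discussed in §1. The key step is in §2: along a given arc, one resolution principalizes all the sheaves $\mathcal O_X(-mD)$ and $\mathcal O_X(mK_X)$ at once, although the algebras they form need not be finitely generated. Theorems A, B and C are proved in §3, §4 and §5.

The arguments of §1 are those of the theory of nef envelopes [BdFF]. An adapted resolution provides a relative form of Zariski decomposition, which in the absolute setting can fail by Nakayama's example [N]. In §5 we use Conway's description of binary quadratic forms [C]. The picture behind that section, of equivariant concave functions on a light cone, comes from Mess [M].

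## 1. Multiplicities

**1.1.** For a Weil $\mathbb Q$-divisor $F$ and a real valuation $v$ centred on $X$, put
$$v(F)=\inf_m\tfrac1m\,v(\mathcal O_X(-mF)),$$
where $m$ runs through the positive integers with $mF$ integral. The infimum is a limit with respect to divisibility. For a proper birational $h:Y\to X$ with $Y$ smooth, put $h^*F=\sum_E\operatorname{ord}_E(F)E$, the sum being over the prime divisors of $Y$. By [dFH, §2],

- $v(F)$ is finite and $v(F)+v(-F)\ge0$;
- $v(F+F')=v(F)+v(F')$ if $F'$ is $\mathbb Q$-Cartier;
- $(h\pi)^*F\ge\pi^*h^*F$ for any further modification $\pi$.

Choose canonical divisors with $h_*K_Y=K_X$. For a prime divisor $E\subset Y$ set
$$N_E=\operatorname{ord}_E(D),\qquad \nu_E=1+\operatorname{ord}_E\big(K_Y+h^*(-K_X)\big).$$
Here $K_Y+h^*(-K_X)$ is the relative canonical divisor of [dFH, §3]. Let $LCS(X)\subset X_{\rm sing}$ be the union of the centres of all $E$ with $\nu_E\le0$.

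**1.2. Lemma.** *Let $F$ and $h$ be as in 1.1.*

*(i) If $F$ is effective, then $\operatorname{ord}_E(F)>0$ if and only if the centre of $E$ lies in $\operatorname{supp}F$.*

*(ii) If $P$ is an $h$-nef $\mathbb R$-divisor with $h_*P=-F$, then $v(F)\le-v(P)$ for every divisorial valuation $v$.*

*(iii) If $C$ is a curve contracted by $h$ and $h^*F\cdot C>0$, then $\operatorname{ord}_C(F)>\operatorname{ord}_C(h^*F)$. Here $\operatorname{ord}_C$ is the valuation given by multiplicity along $C$.*

*Proof.* Suppose first that $h$ is projective, with relatively ample divisor $A$. Let $E\subset Y$ be a prime divisor whose fibre $E_x$ over the generic point $x$ of $h(E)$ has dimension $e\ge1$. Then
$$h^*F\cdot A^{e-1}\cdot E_x\le0.\tag{1}$$
Indeed, let $F_m$ be the divisorial part of $\mathcal O_X(-mF)\mathcal O_Y$. Choose a section $f$ of $\mathcal O_X(-mF)$ near $x$ of minimal order along $E$. Over a neighbourhood of $x$, the divisor $\operatorname{div}f-F_m$ is effective and does not contain $E$. This gives (1) for $F_m$, and $F_m/m\to h^*F$.

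(i) Only the case of a centre $\bar x\subset\operatorname{supp}F$ of codimension at least two needs proof. Take $h$ projective with $E\subset Y$ and $h^{-1}\bar x$ a divisor. The fibre over $x$ is connected and meets $\operatorname{supp}h^*F$. If $E$ is not in this support, then some component $E'_x$ of the fibre meets the support without lying in it. This contradicts (1).

(ii) We may assume that $X$ is affine, $h$ is projective and $v=\operatorname{ord}_E$ with $E\subset Y$. As $h$ is birational, there is an effective divisor whose negative is ample. So $P$ is a limit of ample $\mathbb Q$-divisors $P'\le P$. For divisible $m$, the sheaf $\mathcal O_Y(mP')$ is generated by global sections, and these lie in $\mathcal O_X(-mF)$. Hence $v(F)\le-v(P')$.

(iii) Choose $\pi:Y'\to Y$, with $Y'$ smooth and $h\pi$ projective, such that $\operatorname{ord}_C=\operatorname{ord}_E$ for a divisor $E\subset Y'$. If the assertion fails, the effective divisor $(h\pi)^*F-\pi^*h^*F$ does not contain $E$. Then, for $A$ ample over $X$,
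$$(h\pi)^*F\cdot A^{d-2}\cdot E\ \ge\ \pi^*h^*F\cdot A^{d-2}\cdot E\ >\ 0,$$
contradicting (1). ∎

**1.3.** By (i), on every resolution each $E_i$ has $N_i>0$ or $\nu_i>0$. If $X_{\rm sing}\subset\operatorname{supp}D$, all $N_i$ are positive.

By (ii) and (iii), a resolution $h$ is adapted if and only if $v(F)=v(h^*F)$ for $F=D$ and $F=-K_X$ and all divisorial $v$.

## 2. Orders along arcs

**2.1.** Fix a resolution $h:Y\to X$ and write $\Sigma=\sum E_i$. Let $\mathcal A$ be the set of points of the arc scheme $\mathcal L(Y)$ that have origin in $h^{-1}W$ and do not lie inside $\Sigma$. These arcs lift uniquely to every resolution $h'=h\pi:Y'\to X$ dominating $h$, and we identify them with their lifts.

A *cylinder* is the inverse image in $\mathcal L(Y)$ of a constructible subset of a jet scheme. Let $\mu$ be the motivic measure on cylinders, with values in $\mathcal M_L$, normalized by $\mu(\mathcal L(Y))=L^{-d}[Y]$. For $n\in\mathbb N^T$, let $\mathcal A_n\subset\mathcal A$ be the cylinder where $\operatorname{ord}_\gamma E_i=n_i$ for all $i$. With $I=\{i:n_i>0\}$,
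$$\mu(\mathcal A_n)=L^{-d}[E_I^\circ\cap h^{-1}W]\,(L-1)^{|I|}L^{-\sum n_i}.\tag{2}$$

We use change of variables in the following form [DL3, Lemma 3.4]. *A cylinder of $\mathcal L(Y')$, disjoint from the arcs inside $\pi^{-1}\Sigma$, on which $\operatorname{ord}K_{Y'|Y}$ has a constant value $e$, maps to a cylinder of $\mathcal L(Y)$, and its measure is multiplied by $L^{-e}$.*

The fractional ideals
$$\mathfrak a_m=\mathcal O_X(-mD)\cdot\mathcal O_Y,\qquad \mathfrak b_m=\mathcal O_X(mK_X)\cdot\mathcal O_Y(-mK_Y)$$
are trivial outside $\Sigma$. Define functions on $\mathcal A$ by
$$\delta(\gamma)=\inf_m\tfrac1m\operatorname{ord}_\gamma\mathfrak a_m,\qquad \kappa(\gamma)=\inf_m\tfrac1m\operatorname{ord}_\gamma\mathfrak b_m .$$
Replacing these ideals by their divisorial parts on $Y'$ gives
$$\delta_{h'}(\gamma)=\operatorname{ord}_\gamma(h'^*D),\qquad \kappa_{h'}(\gamma)=\operatorname{ord}_\gamma\big(\pi^*K_Y+h'^*(-K_X)\big).$$
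These functions increase with $h'$, and $\delta_{h'}\le\delta$, $\kappa_{h'}\le\kappa$.

**2.2. Lemma.** *There is an integer $e$, independent of $m$, such that $\partial(\mathfrak c)\subset\mathfrak c(e\Sigma)$ for every local vector field $\partial$ on $Y$ and every $\mathfrak c\in\{\mathfrak a_m,\mathfrak b_m\}$.*

*Proof.* Let $\Theta$ be the product of the ideal of $\operatorname{supp}D$ with the sheaf of $k$-derivations of $\mathcal O_X$. It generates a coherent sheaf $\Theta_Y$ of rational vector fields on $Y$, equal to the tangent sheaf $\mathcal T_Y$ outside $\Sigma$. So for some $e_0$,
$$\mathcal T_Y(-e_0\Sigma)\subset\Theta_Y\subset\mathcal T_Y(e_0\Sigma).$$

A section $\vartheta$ of $\Theta$ preserves $\mathcal O_X(-mD)$, as one checks in codimension one. It also preserves the reflexive sheaf of $m$-canonical forms, by Lie derivation on the smooth locus. In local coordinates $y_1,\dots,y_d$ on $Y$,
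$$\operatorname{Lie}_\vartheta\big(f\,(dy)^{m}\big)=\Big(\vartheta f+mf\sum_l\frac{\partial(\vartheta y_l)}{\partial y_l}\Big)(dy)^{m}.$$

In both cases, therefore, $\mathfrak c$ has local generators $f$ with $\vartheta f\in\mathfrak c((e_0+1)\Sigma)$ for all $\vartheta$. By the Leibniz rule we can take $e=2e_0+1$. ∎

**2.3. Proposition.** *For each $\gamma\in\mathcal A$ there is a resolution $h'\ge h$ on which all $\mathfrak a_m$ and $\mathfrak b_m$ become principal at the origin of $\gamma$. In particular $\delta_{h'}(\gamma)=\delta(\gamma)$ and $\kappa_{h'}(\gamma)=\kappa(\gamma)$.*

*Proof.* We may assume that the origin lies on $\Sigma$. Blow up its closure, lift $\gamma$, and repeat. The local rings at the successive origins form a chain $R_0\subset R_1\subset\cdots$ of regular local rings, with maximal ideals $\mathfrak m_i$. It suffices to principalize all the ideals in one $R_j$, since we can then take any resolution dominating the $j$-th blow-up.

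The positive integers $\operatorname{ord}_\gamma\mathfrak m_i$ and $\dim R_i$ do not increase, so they are constant for $i\ge i_0$. Choose $x\in\mathfrak m_{i_0}$ of minimal order along $\gamma$. For all $i\ge i_0$, the element $x$ is a regular parameter of $R_i$, and $\mathfrak m_iR_{i+1}=xR_{i+1}$.

Let $g\in R_0$ be an equation of $\Sigma$. A non-unit of $R_i$ is divisible by $x$ in $R_{i+1}$, and $g$ has finite order along $\gamma$. So there is an $a$ such that $g$ is $x^a$ times a unit in $R_j$ for all large $j$.

Lifting a transcendence basis of the residue field gives a field $k_0$ with $k\subset k_0\subset R_{i_0}$. The residue fields of all $R_i$, $i\ge i_0$, are algebraic over $k_0$. Thus $\Omega_{R_i/k_0}$ is free on the differentials of any regular system of parameters.

Let $\partial$ be a $k_0$-derivation of $R_j$ with $\partial x=0$. For $i_0\le i<j$,
$$\partial(R_i)\subset R_j\,\partial(\mathfrak m_i)\subset xR_j\,\partial(R_{i+1}).$$
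Hence $\partial(R_0)\subset x^{j-i_0}R_j$. Fix $j$ so large that this lies in $g^eR_j$. On $R_0$ we have $\partial=\sum_l\partial(y_l)\,\partial/\partial y_l$. By Lemma 2.2, every such $\partial$ therefore preserves $\mathfrak cR_j$, for every $\mathfrak c\in\{\mathfrak a_m,\mathfrak b_m\}$.

Write $\mathfrak cR_j=x^p\mathfrak c'$, where $p\in\mathbb Z$ and $\mathfrak c'$ is an ideal not contained in $xR_j$. Complete $x$ to regular parameters $x,z_2,\dots,z_q$. The image of $\mathfrak c'$ in $R_j/xR_j$ is nonzero and stable under all $\partial/\partial z_l$. In characteristic zero, one of these derivations lowers the order of any given nonzero non-unit. So the image is the unit ideal, and $\mathfrak cR_j=x^pR_j$. ∎

**2.4. Proposition.** *Let $\lambda$ be $\delta$, $\kappa$ or $\kappa+\delta$. Then $\lambda$ is bounded on each $\mathcal A_n$. For each real $a$, the set $\mathcal A_n\cap\{\lambda\ge a\}$ is a cylinder, and it equals $\mathcal A_n\cap\{\lambda_{h'}\ge a\}$ for all sufficiently high $h'$.*

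*Proof.* The function $\lambda_h$ is a lower bound and is constant on $\mathcal A_n$. For a fixed $m$, the ideals $\mathfrak a_m$ and $\mathfrak b_m$ contain some $\mathcal O_Y(-j\Sigma)$, which gives an upper bound.

The set $\mathcal A_n$ is a finite union of the analogous sets $\mathcal A'_{n'}$ for $h'$. On each of these, $\lambda_{h'}$ and $\operatorname{ord}K_{Y'|Y}$ are constant. So $\mathcal A_n\cap\{\lambda_{h'}\ge a\}$ is a cylinder in $\mathcal L(Y)$.

Give $\mathcal L(Y)$ the constructible topology. It is then compact, and cylinders are open and closed. The set $\mathcal A_n\cap\{\lambda\ge a\}$ is an intersection of cylinders, one for each $m$, so it is compact. By 2.3 it is the directed union of the open sets $\mathcal A_n\cap\{\lambda_{h'}\ge a\}$. Hence it equals one of them. ∎

## 3. The zeta function on the level of the Grothendieck ring

**3.1.** If $X_{\rm sing}\subset\operatorname{supp}D$, let $\mathcal R=\mathcal M_L$ with the discrete topology. Otherwise let $\mathcal R=\hat{\mathcal M}$. As in [V2], consider the rings
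$$\Lambda_r=\mathcal R[L^{1/r}][[L^{-s/r}]].$$
Put $\lfloor\alpha\rfloor_r=\lfloor r\alpha\rfloor/r$. *Rounding* is the $\mathcal R$-linear operation
$$L^{-\alpha-\beta s}\longmapsto L^{-\lfloor\alpha\rfloor_r-\lfloor\beta\rfloor_r s}.$$
It gives compatible maps $\Lambda_{r'}\to\Lambda_r$ for $r\mid r'$. Let $\Lambda$ be the $\mathcal R$-module $\varprojlim_r\Lambda_r$. A net converges in $\Lambda$ if every coefficient of every component converges. Each $\Lambda_r$ embeds in $\Lambda$, by sending a series to the family of its roundings.

By (2), expanding $\mathcal Z^h_W$ in geometric series gives $\sum_n\mu(\mathcal A_n)L^{-\kappa_h-s\delta_h}$. We regard it as an element of $\Lambda$ by rounding term by term. The following proof shows that the resulting sums converge.

**3.2. Definition – Theorem.** *The limit $\mathcal Z_W(D,s):=\lim_{h'}\mathcal Z^{h'}_W(s)$ exists in $\Lambda$. In terms of any resolution $h$, its component in $\Lambda_r$ is*
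$$\sum_{n\in\mathbb N^T}\int_{\mathcal A_n}L^{-\lfloor\kappa\rfloor_r-s\lfloor\delta\rfloor_r}\,d\mu.\tag{3}$$

*Proof.* By 2.4, each integrand takes finitely many values, on cylinders. By change of variables, for $h'\ge h$ the component of $\mathcal Z^{h'}_W$ is
$$\sum_{n\in\mathbb N^T}\int_{\mathcal A_n}L^{-\lfloor\kappa_{h'}\rfloor_r-s\lfloor\delta_{h'}\rfloor_r}\,d\mu.\tag{4}$$
Rounding does not interfere here, because the Jacobian has integral order. By 2.4, for fixed $n$ and $r$ the integrands in (3) and (4) coincide once $h'$ is high enough.

Fix $\beta$. Since $\delta\ge\delta_{h'}\ge\delta_h$, only those $n$ with $\sum N_in_i<\beta+1$ contribute to the coefficient of $L^{-\beta s}$. If all $N_i>0$, there are finitely many such $n$, and we are done.

In general $\kappa\ge\kappa_{h'}\ge\kappa_h$, so the contribution of $n$ has virtual dimension at most $1-\sum\nu_in_i$. The $n_i$ with $N_i>0$ are bounded, and the other indices have $\nu_i>0$ by 1.3. So the contributions tend to zero uniformly in $h'$, and we may pass to the limit term by term. ∎

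This proves Theorem A. Applying the Hodge polynomial gives the corresponding statement on that level.

**3.3. Kontsevich invariants.** Suppose that $\nu_i+N_i>0$ for all $i$ on some resolution. By 1.1 this persists on higher ones. Apply the same proof to $\lambda=\kappa+\delta$, with the dimension bound $1-\sum(\nu_i+N_i)n_i$. It shows that
$$\mathcal E_W(D):=\lim_h\ L^{-d}\sum_{I\subset T}[E_I^\circ\cap h^{-1}W]\prod_{i\in I}\frac{L-1}{L^{\nu_i+N_i}-1}$$
exists in $\varprojlim_r\hat{\mathcal M}[L^{1/r}]$.

## 4. When one resolution suffices

**4.1.** Setting both variables of the Hodge polynomial equal to $t$ gives a continuous map $\mathcal R[L^{1/r}]\to\mathbb Z((t^{-1/r}))$ with $L^{1/r}\mapsto t^{2/r}$. Call an element *positive* if its image has positive leading coefficient. The measure of a nonempty cylinder is positive. Products and nonempty convergent sums of positive elements are positive, hence nonzero.

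**4.2. Theorem.** *For a resolution $h$ the following are equivalent:*

*(a) $h$ is adapted;*

*(b) $\mathcal Z^h_W(s)=\mathcal Z_W(D,s)$ for all $W$;*

*(c) $\mathcal Z^h_X(s)=\mathcal Z_X(D,s)$.*

*All adapted resolutions give the same rational expressions on the levels of Hodge polynomials and Euler characteristics.*

*Proof.* If $h$ is adapted, then $\delta_{h'}=\delta_h$ and $\kappa_{h'}=\kappa_h$ for all $h'\ge h$, by 1.3. So (4) is constant, and (b) holds. Clearly (b) implies (c).

Suppose that $h$ is not adapted, and take $W=X$. Every $\operatorname{ord}_E$ is the order along some arc. So by 1.3 there is an arc $\gamma$ with $\delta(\gamma)>\delta_h(\gamma)$ or $\kappa(\gamma)>\kappa_h(\gamma)$. Choose $r$ such that this inequality survives rounding, and put $b=\lfloor\delta_h(\gamma)\rfloor_r$.

In the $r$-th component of $\mathcal Z^h_X-\mathcal Z_X$, add up the coefficients of $L^{-\beta s}$ for $\beta\le b$. The result is
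$$\int_{\{\lfloor\delta_h\rfloor_r\le b\}}\Big(L^{-\lfloor\kappa_h\rfloor_r}-\mathbf 1_{\{\lfloor\delta\rfloor_r\le b\}}\,L^{-\lfloor\kappa\rfloor_r}\Big)\,d\mu .$$
Each value of the integrand is zero or positive, and the value at $\gamma$ is positive. So the integral is nonzero, and (c) fails.

For the last assertion it suffices to compare an adapted $h$ with $h'\ge h$. Put $a_i=\nu_i+sN_i$. The corresponding numbers on $Y'$ are the log discrepancies of the pair $(Y,\sum(1-a_i)E_i)$. The required equalities are thus identities of rational functions in the $a_i$, or in the Hodge realizations of the $L^{a_i}$, treated as independent variables. They hold for all positive integers $a_i$ by change of variables [V2, 1.10, 1.12], so they hold identically. ∎

**4.3. Corollary.** *(i) If $K_X$ and $D$ are $\mathbb Q$-Cartier, or if $d=2$, every resolution is adapted. The multiplicities are those of [V2] and [V1].*

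*(ii) Suppose that $X$ is of klt type, that is, locally there is an effective $\Delta$ with $(X,\Delta)$ klt. Then $LCS(X)=\emptyset$, and every effective Weil $\mathbb Q$-divisor has an adapted resolution with rational $N_i$ and $\nu_i$.*

*Proof.* (i) For $F=D$ or $-K_X$, there is an $h$-numerically trivial $P$ with $h_*P=-F$, given by the usual pull-back or by Mumford's. Apply 1.2(ii) to $P$ and $-P$, and use $v(F)+v(-F)\ge0$. This gives $h^*F=-P$.

(ii) Since $h^*(-K_X)\ge-h^*(K_X+\Delta)$, all $\nu_E$ are positive. On a klt pair, the algebra $\bigoplus_m\mathcal O_X(mF)$ is finitely generated for every Weil divisor $F$ ([BCHM]; see [K]). Finite generation may be checked over $\bar k$. So for some $m$, the sheaves $\mathcal O_X(-mD)$ and $\mathcal O_X(mK_X)$ generate the corresponding Veronese algebras. On a resolution principalizing both sheaves, $-mh^*D$ and $-mh^*(-K_X)$ are integral and relatively base point free. ∎

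In case (ii), the definitions of Kontsevich invariants in [V2, §3], as limits for $s\to\pm1$, now apply unchanged.

**4.4. Theorem.** *Suppose that no resolution is adapted. Let $s>0$ be real, with all $\nu_i+sN_i>0$ on a resolution $h_0$. Then $\inf_{h'\ge h}z^{h'}_X(s)=-\infty$ for every $h\ge h_0$.*

*Proof.* On $h$ all $a_i=\nu_i+sN_i$ are positive. Choose $F\in\{D,-K_X\}$ and a contracted curve $C$ with $h^*F\cdot C>0$. By 1.2(iii), the number $\epsilon=\operatorname{ord}_C(F)-\operatorname{ord}_C(h^*F)$ is positive.

Write $\mathcal O_X(-mF)\mathcal O_Y=\mathfrak r_m\mathcal O_Y(-F_m)$, with $F_m$ the divisorial part. Then $v(F)-v(h^*F)=\lim v(\mathfrak r_m)/m$. By semicontinuity of multiplicity, $\operatorname{ord}_y(F)-\operatorname{ord}_y(h^*F)\ge\epsilon$ for every closed point $y\in C$.

Let $E_I^\circ$ contain the generic point of $C$, and put $a=d-|I|+\sum_{i\in I}a_i$. Blow up a closed point $y\in C\cap E_I^\circ$. The new divisor has $\nu+sN=a+\epsilon_y$, with $\epsilon_y\ge\min(1,s)\,\epsilon$. If $\epsilon_y$ were zero, the expression $z_X^h(s)$ would not change. So it changes by
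$$-\deg(y)\,\frac{\epsilon_y}{a+\epsilon_y}\prod_{i\in I}\frac1{a_i}.$$
This is negative and bounded away from zero. We can blow up arbitrarily many such points. ∎

Theorems 4.2 and 4.4 give Theorem B.

**4.5.** Let $X_{\rm sing}\subset\operatorname{supp}D$. Consider series $\sum c_{\alpha\beta}L^{-\alpha-\beta s}$ with $c_{\alpha\beta}\in\mathcal M_L$ and real $\alpha\in[0,1)$, $\beta\ge0$, having finitely many terms in each bounded range of $\beta$. They form a ring. It embeds in $\Lambda$, because sufficiently fine rounding separates finitely many exponents.

We call an element of $\Lambda$ *rational* if it is such a series of the form $P/(1-Q)$, where $P$ and $Q$ are finite sums and all terms of $Q$ have $\beta>0$. Every $\mathcal Z^h_W$ is rational.

**Lemma.** *Suppose that $\mathcal Z_X(D,s)$ is rational. Let $\theta:\mathbb R\to\mathbb Q$ be $\mathbb Q$-linear with $\theta(1)=0$. Then there is a constant $M$ such that*
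$$|\theta(v(D))|+|\theta(v(-K_X))|\le M\,v(D)$$
*whenever $v$ is a positive rational multiple of some $\operatorname{ord}_E$.*

*Proof.* For a suitable $M$, every term of the expansion $\sum_jPQ^j$ satisfies $|\theta(\alpha)|+|\theta(\beta)|\le M(1+\beta)$.

Let $\gamma\in\mathcal A$. Let $\alpha$ be the fractional part of $\kappa(\gamma)$, and let $\beta=\delta(\gamma)$. For each $r$, the coefficient in (3) of the rounding of $L^{-\alpha-\beta s}$ is a nonempty sum of positive elements. So some term of the expansion has the same rounded exponents. Since $r$ is arbitrary and only finitely many terms are candidates, $(\alpha,\beta)$ itself occurs.

Take $\gamma$ with $\operatorname{ord}_\gamma=q\operatorname{ord}_E$, where $q$ is a positive integer. Then $\beta=q\operatorname{ord}_E(D)$ and $\alpha\equiv q\operatorname{ord}_E(-K_X)$ modulo $\mathbb Z$. Divide by $q$ and let $q\to\infty$. ∎

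## 5. Examples with an irrational zeta function

**5.1. The threefold.** We now work over $\mathbb C$. The letters $i,j,k,l$ denote the elements of $\{0,1,2,3\}$ in some order. Define symmetric numbers $p_{ij}$ by
$$p_{01}=p_{23}=1,\qquad p_{02}=p_{13}=-1,\qquad p_{03}=p_{12}=0 .$$

Let $f=\sum x_i^3$, and let $Y$ be the blow-up of $\mathbb P^3$ at the eighteen points $x_i=x_j=f=0$. Write $E_i$ for the strict transform of $\{x_i=0\}$, and $C_{ij}=E_i\cap E_j$. Let $F_{ij}$ be the sum of the three exceptional planes meeting $C_{ij}$. Put $G=\sum_{i<j}p_{ij}F_{ij}$. Then
$$E_i\cdot C_{ij}=-2,\qquad E_k\cdot C_{ij}=1,\qquad G\cdot C_{ij}=3p_{ij},\qquad G|_{E_i}\sim-\sum_{j\ne i}p_{ij}C_{ij}.\tag{5}$$

The cubic $f$ and the four monomials $x_jx_kx_l$ generate the ideal sheaf of the eighteen points. They define a morphism $Y\to\mathbb P^4$. Let $h:Y\to X$ be its Stein factorization.

The morphism $h$ is birational and contracts no curve outside $\bigcup E_i$. On $E_i$ it contracts the fibres of the elliptic pencil $\langle f,x_jx_kx_l\rangle$. Such a fibre has degree $-6$ on $E_i$, and degree $0$ on $G$ and on the other $E_j$. The union of the six curves $C_{ij}$ is the fibre of $h$ over a point $o$.

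The invariant $3$-form $\omega$ of the torus has divisor $-\sum E_i$ on $Y$. So $K_X=0$ and $X$ is log canonical. The product of the four monomials defines a Cartier divisor $D_0$ on $X$, with $h^*D_0=3\sum E_i+2\sum F_{ij}$. We take
$$D=D_0-h_*G=\sum_{i<j}(2-p_{ij})\,h_*F_{ij}.$$
Then $\operatorname{supp}D=\operatorname{supp}D_0\supset X_{\rm sing}$, and $D\le\frac32D_0$.

**5.2. Monomial valuations.** A *cusp* is a primitive vector $\xi\in\mathbb Z^2$ up to sign. Its *label* $\bar\xi$ is its image in $\mathbb P^1(\mathbb F_3)$, which we identify with $\{0,1,2,3\}$. Two cusps are *neighbours* if they form a basis of $\mathbb Z^2$.

Let $\Omega\subset\operatorname{Sym}^2\mathbb R^2$ be the convex cone spanned by all $\xi^2$. Its interior modulo scalars is the hyperbolic plane $\mathbb H$. It is tessellated by the *Farey cones* $\langle\xi^2,\eta^2,(\xi+\eta)^2\rangle$, where $\xi,\eta$ are neighbours. The dual graph is a tree. The quotient of the tessellation by the principal congruence subgroup $\Gamma(3)\subset PSL_2(\mathbb Z)$ is a tetrahedron: two faces are equivalent exactly when they have the same labels.

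Let $w$ lie in a Farey cone with labels $i,j,k$, and have coordinates $w_i,w_j,w_k$ there. Let $v_w$ be the monomial valuation at $E_i\cap E_j\cap E_k$ with these weights. Put
$$|w|=w_i+w_j+w_k,\qquad \varphi(w)=v_w(-h_*G).$$
Both functions are $\Gamma(3)$-invariant, and
$$v_w(D)=3|w|+\varphi(w).\tag{6}$$

The value $\varphi(w)$ is the infimum of $v_w(\sigma)/m$ over $m\ge1$ and nonzero $\sigma\in\mathcal O_X(mh_*G)_o$. Intersecting $\operatorname{div}\sigma+mG$ with a general fibre of $E_i$ shows that $\operatorname{ord}_{E_i}\sigma\ge0$. So $\sigma$ is a section of $\mathcal O_Y(mG)$ near $h^{-1}(o)$. As $v_w(G)=0$, we get $v_w(\sigma)\ge0$, and hence $\varphi\ge0$.

**5.3. Flat functions.** For a function $U$ on $\Omega$ we abbreviate $U(\xi^2)$ to $U(\xi)$. Call $U$ *flat* if it is linear on each Farey cone and, for all neighbours $\xi,\eta$,
$$U(\xi+\eta)+U(\xi-\eta)-2U(\xi)-2U(\eta)=3p_{\bar\xi\bar\eta}.\tag{7}$$
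A flat function is determined by its values on one Farey cone, and these can be chosen freely. The difference of two flat functions is linear on $\Omega$, that is, a quadratic form in $\xi$.

Since $\sum_{j\ne i}p_{ij}=0$, each cusp $\xi$ determines a flat function $U_\xi$ with
$$U_\xi(\xi)=0,\qquad U_\xi(\eta)=-p_{\bar\xi\bar\eta}\quad\text{for all neighbours }\eta\text{ of }\xi .$$
It takes integer values at all cusps. Let $q_\xi$ be the linear function with $q_\xi(\eta)=\det(\xi,\eta)^2$, and put $U_{\xi,t}=U_\xi+tq_\xi$.

Let $\Gamma\subset PSL_2(\mathbb Z)$ be the inverse image of the Klein four-group in $PSL_2(\mathbb F_3)\cong A_4$. It has index $3$, so $\mathbb H/\Gamma$ has area $\pi$. It preserves the $p_{ij}$ and is transitive on cusps. For $\tau\in\Gamma$ we have $U_{\tau\xi,t}\circ\tau=U_{\xi,t}$.

**5.4. Lemma.** *Let $U$ be flat and let $\sigma\in\mathcal O_X(mh_*G)_o$ be nonzero. Then $w\mapsto v_w(\sigma)-mU(w)$ is concave on $\Omega$. Hence $\varphi-U$ is concave.*

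*Proof.* On each Farey cone the function is a minimum of finitely many linear forms. Let $w$ be interior to a wall with labels $i,j$. Choose a vertex $(a,b)$ of the Newton polygon of $\sigma$ along $C_{ij}$ with $v_w(\sigma)=aw_i+bw_j$.

The coefficient of this monomial is a nonzero section of $\mathcal O(mG-aE_i-bE_j)|_{C_{ij}}$. Let $c_k,c_l$ be its orders at $C_{ij}\cap E_k$ and $C_{ij}\cap E_l$. By (5),
$$c_k+c_l-2a-2b\le3mp_{ij}.$$

Let $\psi$ be linear on each of the two adjacent cones, with values $a,b,c_k,c_l$ at their vertices. Then $\psi$ bounds $w'\mapsto v_{w'}(\sigma)$ from above, with equality at $w$. By the last inequality and (7), $\psi-mU$ is concave. So our function is concave across the wall.

This proves concavity on the interior of $\Omega$. It extends to $\Omega$ by continuity on each Farey cone. ∎

The function $\sigma=f^{-2}\prod_{j\ne i}x_j^{2-p_{ij}}$ has order $-p_{ij}$ along $F_{ij}$ and $2+p_{jk}$ along $F_{jk}$. So it lies in $\mathcal O_X(h_*G)_o$. If $\bar\xi=i$, then $v_w(\sigma)=U_{\xi,2}(w)$ on the Farey cones at $\xi$. A concave function vanishing on an open set is nowhere positive, so $U_{\xi,2}(w)\ge v_w(\sigma)\ge0$ for all $w$.

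We may therefore define
$$c=\min\{t:U_{\xi,t}\ge0\text{ on }\Omega\},\qquad V_\xi=U_{\xi,c}.$$
The number $c$ lies in $[1,2]$ and does not depend on $\xi$.

**5.5. Lemma.** *We have $\varphi\le V_\xi$ for every cusp $\xi$.*

*Proof.* Take a rational $t>c$, and $m\ge1$ with $mt\in\mathbb Z$. For each pair $i,j$ choose a wall with these labels. Let $\eta_0,\dots,\eta_3$ be the vertices of the two adjacent cones, indexed by their labels. By (5) and (7), the effective divisors $A_\xi=\sum_n mU_{\xi,t}(\eta_n)E_n$ satisfy
$$A_\xi\cdot C_{ij}=mG\cdot C_{ij}.$$

On $Y\setminus C_{kl}$ consider the ideal $\sum_\xi\mathcal O(-A_\xi)$, summed over all cusps. At a point lying on exactly the $E_n$ with $n\in I$, its stalk depends only on the restrictions of the family $(U_{\xi,t})_\xi$ to a face with labels $I$. By $\Gamma(3)$-invariance of this family, the six ideals glue to an ideal $\mathfrak d$ on $Y$. It is trivial outside $\bigcup C_{ij}$, and $v_w(\mathfrak d)=\min_\xi mU_{\xi,t}(w)$.

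Take a principalization $\pi:Y'\to Y$ that is an isomorphism outside $\bigcup C_{ij}$, and write $\mathfrak d\mathcal O_{Y'}=\mathcal O(-B)$. We claim that $P=m\pi^*G-B$ is nef over $X$.

Let $C$ be a curve with $\pi(C)\subset C_{ij}$. At the generic point of $C$, the equation of one $A_\xi$ generates $\mathfrak d\mathcal O_{Y'}$. Then $\pi^*A_\xi-B$ is effective near $C$ and does not contain it. So $P\cdot C=(\pi^*A_\xi-B)\cdot C\ge0$. Any other contracted curve lies in another fibre of some $E_i$, and has $P\cdot C=0$ by (5).

Lemma 1.2(ii) now gives $\varphi(w)\le v_w(B)/m\le U_{\xi,t}(w)$ for rational $w$. By continuity this holds for all $w$. Let $t\to c$. ∎

**5.6. Lemma.** *We have $V_\xi(\eta)>0$ for all distinct cusps $\xi,\eta$.*

*Proof.* Let $S$ be the set of cusps where $V=V_\xi$ vanishes, and suppose $|S|\ge2$.

Take $\eta\in S$ and a neighbour $\zeta$ of $\eta$. The quadratic form $V-U_\eta$ vanishes at $\eta$, so its value at $\zeta+n\eta$ is affine in $n\in\mathbb Z$. This value is at least $-1$, hence constant. Thus $V=U_{\eta,t}$ for some $t\ge c$. Since $V$ has a second zero, $t=c$. So $V=V_\eta$ for every $\eta\in S$.

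We next show that all of $S$ has one label. Modulo $3$, equation (7) is the parallelogram law. So $U_\xi$ is congruent to an integral quadratic form, and $U_\xi(\zeta)\bmod3$ depends only on $\bar\zeta$. Hence $U_\xi(\zeta)\equiv-p_{\bar\xi\bar\zeta}$ whenever $\bar\zeta\ne\bar\xi$.

Suppose $\eta\in S$ has label $j\ne i=\bar\xi$. The cusp $\zeta$ proportional to $\xi+\eta$ has a third label $k$, and $q_\xi(\zeta)=q_\eta(\zeta)$. From $V_\xi=V_\eta$ we get $U_\xi(\zeta)=U_\eta(\zeta)$. This gives $p_{ik}\equiv p_{jk}\pmod3$, which is false.

The stabilizer $\Gamma_V$ of $V$ in $\Gamma$ therefore fixes a label. So it lies in $\Gamma(3)$ and is torsion-free. It contains the stabilizer in $\Gamma$ of every $\eta\in S$, so it is non-elementary.

Let $K\subset\mathbb H$ be the interior of the convex hull of $S$. If $V'$ is any nonnegative flat function, then $V'-V$ is linear and nonnegative on $S$, hence on the cone over $K$. If $K$ meets $\tau K$ for some $\tau\in\Gamma$, it follows that $V$ and $V\circ\tau^{-1}$ agree on an open set. Then $\tau\in\Gamma_V$.

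Thus $K/\Gamma_V$ injects into $\mathbb H/\Gamma$ and has area at most $\pi$. But it contains the interior of the convex core of $\mathbb H/\Gamma_V$. By Gauss–Bonnet, the convex core of an orientable hyperbolic surface with non-elementary fundamental group has area at least $2\pi$. This is a contradiction. ∎

**5.7. Proposition.** *The number $c$ is irrational. Write $\infty$ for the cusp $(1,0)$. There is an open cone $\Delta\subset\Omega$ on which $\varphi=U_\infty+c\,q_\infty$ and on which $q_\infty(w)/|w|$ is unbounded.*

*Proof.* Put $e(z)=(z,1)^2$, so that $q_\infty(e(z))=1$. By minimality of $c$, there are rational $z_n$ with $V_\infty(e(z_n))\to0$. The function $V_\infty$ is invariant under $z\mapsto z+3$, so we may assume that $z_n\to z_*\in\mathbb R$. Let $\Delta$ be the open cone spanned by $(1,0)^2$, $e(z_*)$ and $e(z_*+3)$.

For large $n$, a given $w\in\Delta$ can be written as
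$$w=a_n(1,0)^2+b_ne(z_n)+b'_ne(z_n+3),$$
with bounded positive coefficients. Since $\varphi-V_\infty$ is concave and homogeneous, and $\varphi\ge0$,
$$(\varphi-V_\infty)(w)\ge-(b_n+b_n')\,V_\infty(e(z_n))\longrightarrow0 .$$
With 5.5 this gives $\varphi=V_\infty$ on $\Delta$.

Suppose that $z_*$ is rational, corresponding to a cusp $\eta$. The linear function $V_\eta-V_\infty$ is nonnegative on $\Delta$ by 5.5, hence at $\eta^2$. Then $V_\infty(\eta)\le0$, contradicting 5.6. So $z_*$ is irrational.

A geodesic ray in $\Delta$ ending at $z_*$ therefore returns, at arbitrarily large times, to a fixed compact subset of $\mathbb H/\Gamma(3)$. We obtain points $w_n\in\Delta$ of determinant one with $q_\infty(w_n)\to\infty$, and elements $\tau_n\in\Gamma(3)$ such that the $\tau_nw_n$ stay in a compact subset of the interior of $\Omega$. In particular $|w_n|=|\tau_nw_n|$ is bounded. This proves the unboundedness assertion.

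Put $\xi_n=\tau_n\infty$. Since $q_{\xi_n}(\tau_nw_n)\to\infty$, there are infinitely many different $\xi_n$. The linear form $V_{\xi_n}-U_\infty$ supports the concave function $\varphi-U_\infty$ at $\tau_nw_n$. Supporting forms over a compact subset of the interior are bounded.

If $c$ were rational, these forms would also lie in a lattice. Then $V_\xi=V_\eta$ for two different cusps, contradicting 5.6. ∎

**5.8. Proof of Theorem C.** It suffices to treat $d=3$. The valuations used below extend to the product with $\mathbb A^{d-3}$, with the same multiplicities. Choose a $\mathbb Q$-linear $\theta:\mathbb R\to\mathbb Q$ with $\theta(1)=0$ and $\theta(c)=1$.

(i) Take $X$ and $D$ as in 5.1. For rational $w\in\Delta$, the valuation $v_w$ is a rational multiple of some $\operatorname{ord}_E$. By (6), 5.7 and $D\le\frac32D_0$,
$$\theta(v_w(D))=q_\infty(w),\qquad v_w(D)\le\tfrac92|w| .$$
The ratio $q_\infty(w)/|w|$ is unbounded on the rational points of $\Delta$. By 4.5, $\mathcal Z_X(D,s)$ is not rational.

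(ii) Let $X_0$ be an affine neighbourhood of $o$. By Bertini's theorem there is a section $g$ of $\mathcal O_{X_0}(2h_*G)$ such that $B=\operatorname{div}g+2h_*G$ is reduced. It is nonzero, since $h_*G$ is not $\mathbb Q$-Cartier at $o$ by 5.7.

Let $\rho:X'\to X_0$ be the normalization in $\mathbb C(X)(\sqrt g)$. In codimension one it is branched exactly along $B$. So the form $\rho^*\omega/\sqrt g$ has divisor
$$K_{X'}=\rho^*h_*G .$$

For rational $w$, let $v'$ extend $v_w$ to $\mathbb C(X')$. It is again a rational multiple of a divisorial valuation. We claim that $v'(-K_{X'})=\varphi(w)$.

The inequality $\le$ holds because sections pull back. Conversely, a section $\sigma$ of $\mathcal O_{X'}(mK_{X'})$ has its trace in $\mathcal O(mh_*G)$ and its norm in $\mathcal O(2mh_*G)$. Its characteristic equation then gives $v'(\sigma)\ge m\varphi(w)$.

Let $\psi$ be a nonzero regular function on $X_0$ vanishing on $\rho(X'_{\rm sing})$, and put $D'=\operatorname{div}\rho^*\psi$. Then $v'(D')=v_w(\psi)\le M'|w|$ for a constant $M'$. On the other hand, $\theta(v'(-K_{X'}))=q_\infty(w)$ for rational $w\in\Delta$. By 4.5, $\mathcal Z_{X'}(D',s)$ is not rational. ∎

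**5.9. Remark.** The nonvanishing in 4.5 is detected by Hodge polynomials, so rationality fails on that level too. By 4.2 these pairs have no adapted resolution. By 4.4 their topological expressions $z^h_X(s)$ have no finite limit for large real $s$.
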